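# The sharp extinction window of branching annihilating random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perl, Sen and Yadin proved that mean-field branching annihilating random walk, conditioned to die before coming within $\varepsilon n$ of equilibrium, dies in an expected time of logarithmic order. We determine this time up to a bounded additive error in $L^1$, for every barrier up to and including the equilibrium. This gives the length of the last excursion below equilibrium, which has a transition at offspring mean $e$. We also prove a logarithmic window and an exponential lifetime on expanders, including random regular graphs and Ramanujan graphs of large girth.

## 1. Introduction

Fix $\lambda>1$ and a doubly stochastic matrix $\mathsf K$ on $n$ sites. In each generation every particle is replaced by a Poisson($\lambda$) number of children. Each child takes one step according to $\mathsf K$, and children that share a site are removed. Thus, given the occupied set $B_t=A$, the sites $i$ belong to $B_{t+1}$ independently, with probabilities
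$$p_i=f(\xi_i),\qquad f(z)=\lambda ze^{-\lambda z},\qquad \xi_i=\sum_{j\in A}\mathsf K(j,i).$$
Put $X_t=|B_t|$. In the *mean-field* model $\mathsf K\equiv1/n$, so $X_{t+1}\sim\mathrm{Bin}(n,f(X_t/n))$. Its equilibrium is $\theta n$, where $\theta=(\log\lambda)/\lambda$.

Let $T=\inf\{t:X_t=0\}$ and $T_u=\inf\{t:X_t\ge u\}$, and put
$$h(A)=h_u(A)=\mathbb P_A(T<T_u),\qquad \mathbb Q_A=\mathbb Q_A^u=\mathbb P_A(\,\cdot\mid T<T_u).$$
We also write $\mathbb Q$ for the corresponding expectation. In the mean-field model we index by $x=|A|$.

### Previous results

The main theorem of Perl, Sen and Yadin [1] states that, in the mean-field model with $u=(\theta-\varepsilon)n$,
$$C^{-1}\log(1+x)\le \mathbb Q_x^u[T]\le C\log(1+x),\qquad C=C(\lambda,\varepsilon).$$
They also prove that the expected lifetime is exponential in $n$. They ask for which $\lambda$ these properties hold on other graphs, and note that this is open even for regular graphs of increasing girth. To our knowledge, their theorem is still the best result on the window.

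Later work on this model concerns lattices: survival and complete convergence [2], and linear spreading [3]. For population-size-dependent branching processes, Hamza, Jagers and Klebaner [4] describe a logarithmic extinction phase, and explain why subcritical branching behaviour with Gumbel fluctuations should be expected. Sharp extinction asymptotics are known for logistic birth-and-death chains [5]. Those chains have explicit hitting probabilities, which are not available here.

### New results

Let $q\in(0,1)$ solve $q=e^{-\lambda(1-q)}$. Put
$$m=\lambda q<1,\qquad \alpha=\log\frac1m,\qquad \rho=f'(\theta)=1-\log\lambda,\qquad
\kappa=\begin{cases}1/\log(1/\rho),&\lambda<e,\\0,&\lambda\ge e.\end{cases}$$

**Theorem 1 (sharp window).** For every $\lambda>1$ there is $C=C(\lambda)$ such that, in the mean-field model, for all $n$ and all $0\le x<u\le\theta n$,
$$\mathbb Q^u_x\,|T-t_n(x)|\le C,\qquad\text{where}\quad t_n(x)=\frac{\log(1+x)}{\alpha}+\kappa\log\frac1{\theta-x/n+n^{-1/2}}.$$

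In the setting of [1] this gives $\mathbb Q_x^u[T]=\alpha^{-1}\log(1+x)+O(1)$, with bounded fluctuations. It also covers $\varepsilon=0$, which is needed for the question motivating [1]: how long is the last excursion below equilibrium?

**Theorem 2 (last excursion).** In the mean-field model let $L=\max\{t:X_t\ge\theta n\}$. For $1\le x<\theta n$,
$$\mathbb E_x\Big[\,\Big|T-L-\Big(\frac1\alpha+\frac\kappa2\Big)\log n\Big|\ \Big|\ T_{\theta n}<T\Big]\le C(\lambda).$$

For general $\mathsf K$, let $M(A)=\mathbb E_AX_1$. Let $\sigma\le1$ be the $\ell^2$ operator norm of $\mathsf K-\frac1n\mathbf 1\mathbf 1^{\mathsf T}$. In the mean-field model $\sigma=0$.

**Theorem 3 (general kernels).** Suppose that, for some $\gamma>1$,
$$M(A)\ge\gamma|A|\quad\text{whenever }|A|<u.\tag{D}$$
Let $1\le x=|A|<u$. The following hold with constants depending only on $\lambda$ and $\gamma$.

(a) $c\log(1+x)\le\mathbb Q_A[T]\le C\log(1+x)$, and $\mathbb E_AT\ge ce^{cu}$.

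(b) $\mathbb Q_A|T-\alpha^{-1}\log(1+x)|\le C(1+\sigma\log x)$.

(c) If $x\to\infty$, $x/n\to0$ and $\sigma\log x\to0$, then
$$\sup_{t\in\mathbb N}\big|\mathbb Q_A(T\le t)-\exp(-\chi xm^t)\big|\to0.$$
Here $\chi=\lim_t m^{-t}\mathbb P(Z_t>0)>0$ is Kolmogorov's constant for the Poisson($m$) Galton–Watson process with $Z_0=1$ [6, Ch. I].

**Corollary 4.** Let $\mathsf K$ be simple random walk on a $d$-regular graph, $d\ge3$.

(i) If $\sigma^2+\varepsilon<\theta$, then Theorem 3 applies with $u=(\theta-\sigma^2-\varepsilon)n$ and $\gamma=e^{\lambda\varepsilon}$.

(ii) If $\lambda e^{-\lambda/d}>d/(d-2)$, there are $\eta>0$ and $\gamma>1$ such that, with probability tending to one, Theorem 3 applies to the random $d$-regular graph with $u=\eta n$.

Part (i) covers non-bipartite Ramanujan graphs whenever $4(d-1)/d^2<\theta$. These include families whose girth tends to infinity [7].

Part (ii) is nearly optimal. We always have $M(A)\le\lambda e^{-\lambda/d}|A|$, so the lifetime is at most logarithmic if $\lambda e^{-\lambda/d}<1$, as in [2, Theorem 1.1]. For large $d$, the undecided values of $\lambda$ form two intervals, of lengths about $2/d$ and $2$. We do not settle the question of [1] for arbitrary graph sequences.

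## 2. The order of the window

Let $p(A,B)$ denote the transition probabilities. Under $\mathbb Q$ the process is Markov with kernel $p(A,B)h(B)/h(A)$. Write $x=|A|$. Since $\xi_i\le1$, $\sum_i\xi_i=x$ and $p_i\le1/e$,
$$\lambda e^{-\lambda}x\le M(A)\le\lambda x,\qquad \mathbb E_Az^{X_1}\le e^{(z-1)M(A)}\quad(z>0),\tag{1}$$
$$h(A)\ge p(A,\emptyset)\ge e^{-2\lambda x}\quad(x<u).\tag{2}$$

**Lemma 5 (no sudden collapse).** Let $b_0\in(0,1]$. Suppose $0\le\varphi\le1$, and $\varphi(B)\ge e^{-2\lambda|B|}$ for $|B|\le b_0x$. Let $Y$ be the size of a set with law proportional to $p(A,B)\varphi(B)$. Then, with constants depending only on $\lambda$ and $b_0$,
$$\Pr(Y\le cx)\le2e^{-cx},\qquad \mathrm E\log^+\frac{1+x}{1+Y}\le C.$$
In the mean-field model this also holds for real $x\in(0,n]$, with $p_i=f(x/n)$.

*Proof.* Put $o_i=p_i/(1-p_i)$ and
$$Z(z)=\prod_i(1+zo_i)=\sum_Bz^{|B|}\,\frac{p(A,B)}{p(A,\emptyset)}.$$
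For $0<z\le1$ we have $\frac12\lambda e^{-\lambda}zx\le\log Z(z)\le2\lambda zx$. Under the weights in this sum, the mean of $|B|$ is at most $2\lambda zx$.

Take $z_0=\min(e^{-2\lambda},b_0/(4\lambda))$. By Markov's inequality, sets with $|B|\le b_0x$ carry at least half of $Z(z_0)$. Hence
$$\Pr(Y\le cx)\le 2z^{-cx}Z(z)/Z(z_0).$$
Choosing first $z$ and then $c$ small proves the first bound. The second follows from it. ∎

Let $S=\sum_{t\ge0}X_t$ be the total population.

**Lemma 6.** If $\mathbb Q_A[S]\le C_0|A|$ for all $|A|<u$, then $\mathbb Q_A[X_t]\le C_0|A|e^{-t/C_0}$.

*Proof.* The function $G(A)=\mathbb Q_A[S]$ satisfies $|A|\le G(A)\le C_0|A|$. Therefore $\mathbb Q_A[G(B_1)]=G(A)-|A|\le(1-1/C_0)G(A)$. Iterate. ∎

**Proof of Theorem 3(a).** Choose $a\in(0,1)$ with $b:=\gamma(1-a)+\log a>0$. By (1) and (D),
$$a^{X_t}\exp\Big(b\sum_{j<t}X_j\Big)\tag{3}$$
is a supermartingale up to time $T\wedge T_u$. (The supermartingale $a^{X_t}$ appears in [1]; the second factor is what lets us control $S$.) Thus $\mathbb E_A[e^{bS};T<T_u]\le a^x$. In particular $h(A)\le a$. By (2), $\mathbb Q_A[e^{bS}]\le e^{2\lambda x}$, so $\mathbb Q_A[e^{bS/x}]\le e^{2\lambda}$. With Lemma 6 this gives
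$$\mathbb Q_A[S]\le Cx,\qquad\mathbb Q_A[S^2]\le Cx^2,\qquad\mathbb Q_A[X_t]\le Cxe^{-ct}.\tag{4}$$

The upper bound on $\mathbb Q_A[T]$ follows from $\mathbb Q_A(T>t)\le\min(1,\mathbb Q_A[X_t])$. By Lemma 5 with $\varphi=h$, each step lowers $\log(1+X_t)$ by at most $C$ in conditional mean. This gives the lower bound.

Finally, let $k=\lambda e^{-\lambda}u/\gamma\le u$. If $|B|\ge k$, then $M(B)\ge\gamma k$ by (D) and (1), and so
$$\mathbb P_B(X_1<k)\le a^{-k}e^{-(1-a)\gamma k}=e^{-bk}.$$
The process reaches size at least $u$ with probability at least $1-a$. Hence $\mathbb E_AT\ge(1-a)e^{bk}$. ∎

**Proof of Corollary 4.** Splitting $\xi$ into its constant and mean-zero parts gives
$$\sum_i\xi_i^2\le x\,r(x),\qquad r(x):=\sigma^2+x/n.\tag{5}$$
Jensen's inequality with weights $\xi_i/x$ then gives, for every $\mathsf K$,
$$M(A)\ge xe^{\lambda(\theta-r(x))}.\tag{6}$$
This proves (i).

For (ii) we use [8, Theorem 4.16]. For each $\varepsilon>0$ there is $\eta>0$ such that, with probability tending to one, every set of $x\le\eta n$ vertices is adjacent to at least $(d-1-\varepsilon)x$ vertices (members of the set included). Counting edges, at least $(d-2-2\varepsilon)x$ vertices have exactly one neighbour in the set. Hence $M(A)\ge(d-2-2\varepsilon)f(1/d)\,x$, which gives (D) for small $\varepsilon$. ∎

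## 3. Proof of Theorem 3(b) and (c)

By (5) and $0\le\lambda\xi_i-p_i\le\lambda^2\xi_i^2$, uniformly in $z\in[0,1]$,
$$\log\mathbb E_Az^{X_1}=\lambda x(z-1)+O(xr(x)).\tag{7}$$

**Step 1: the extinction probability.** We claim that
$$-C\big(xr(x)+x/u\big)\le\log h(A)-x\log q\le Cxr(x).\tag{8}$$
We use the classical tilt by $q$. Put $\Delta(A)=\log\mathbb E_Aq^{X_1}-x\log q$, which is $O(xr(x))$ by (7). Let $\widetilde{\mathbb P}$ have kernel $p(A,B)q^{|B|-|A|}e^{-\Delta(A)}$. Under this kernel, sites are occupied independently with probabilities
$$\frac{qp_i}{1-(1-q)p_i}=\frac{m\xi_i}{e^{\lambda\xi_i}-(1-q)\lambda\xi_i}\le m\xi_i.$$
So $\widetilde{\mathbb E}X_1\le mx$ and $\widetilde{\mathbb E}X_1^2\le m^2x^2+mx$. Consequently $\widetilde{\mathbb E}\sum_tX_t\le Cx$ and $\widetilde{\mathbb E}\sum_tX_t^2\le Cx^2$.

Let $\mathcal E=\{T<T_u\}$ and $\Sigma=\sum_{t<T}\Delta(B_t)$. The maximal inequality for the supermartingale $(X_t)_{t\ge1}$ gives $\widetilde{\mathbb P}(\mathcal E)\ge1-mx/u\ge1-m$. By the bounds above and (4), both $\widetilde{\mathbb E}|\Sigma|$ and $\mathbb Q_A|\Sigma|$ are at most $Cxr(x)$.

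On $\mathcal E$ we have $d\mathbb P=q^xe^{\Sigma}\,d\widetilde{\mathbb P}$. Therefore
$$q^{-x}h(A)=\widetilde{\mathbb E}[e^\Sigma;\mathcal E]=\frac{\widetilde{\mathbb P}(\mathcal E)}{\mathbb Q_A[e^{-\Sigma}]}.$$
Jensen's inequality in the middle expression gives the lower bound in (8). In the last expression it gives the upper bound.

**Step 2: one conditioned step.** Put $\epsilon=\epsilon(x)=(1/x+r(x))^{1/2}\le\sqrt3$ and $K=4\lambda+1$. By (8), $h(B)/h(A)\le q^{|B|-x}e^{Cx\epsilon^2}$ whenever $|B|\le Kx$. So (7) gives, for $|\omega|\le\log(1/q)$,
$$\mathbb Q_A\big[e^{\omega(X_1-mx)};X_1\le Kx\big]\le\exp\big(Cx\epsilon^2+mx(e^\omega-1-\omega)\big).$$
Take $\omega=\pm c\epsilon$, and let $Y=|X_1-mx|\mathbf 1_{\{X_1\le Kx\}}$. Then $\mathbb Q_A[e^{c\epsilon Y}]\le3e^{Cx\epsilon^2}$. Since $x\epsilon^2\ge1$, Jensen's inequality gives $\mathbb Q_A[Y]\le Cx\epsilon$.

By (1) and (2), $\mathbb Q_A[e^{X_1}]\le e^{4\lambda x}$, so $\mathbb Q_A[X_1;X_1>Kx]\le Kxe^{-x}$. Hence $\mathbb Q_A|X_1-mx|\le Cx\epsilon$. Using this on $\{X_1>cx\}$, and Lemma 5 on the complement, we obtain
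$$\mathbb Q_A\Big|\log\frac{1+X_1}{1+x}+\alpha\Big|\le C\epsilon(x).\tag{9}$$

**Step 3: summation.** Telescoping (9) gives
$$\mathbb Q_A|\alpha T-\log(1+x)|\le C\,\mathbb Q_A\sum_{t<T}\Big(\sigma+\sqrt{X_t/n}+X_t^{-1/2}\Big).\tag{10}$$
The first term contributes at most $C\sigma\log(1+x)$, by (a). The second contributes at most $C\sqrt{x/n}$, by (4). By (a) and the strong Markov property, the expected time spent in $[2^k,2^{k+1})$ is at most $C(k+1)$. So the third term contributes at most $C\sum_k(k+1)2^{-k/2}$. This proves (b).

**Step 4: the limit law.** Assume the hypotheses of (c), and first consider initial sets $B$ of a fixed size. By (7), the probability of each finite path of $(X_t)$ converges, uniformly in $B$, to its Poisson($\lambda$) Galton–Watson probability. By (8), $h(B)\to q^{|B|}$. A Poisson($\lambda$) Galton–Watson process conditioned to die is a Poisson($m$) one [6]. By Scheffé's lemma, the $\mathbb Q_B$-law of $(X_t)$ therefore converges in total variation to that of the Poisson($m$) process.

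Choose $y\to\infty$ with $y\le\sqrt x$, so slowly that this convergence is uniform over $|B|\le y$. Let $\zeta=\min\{t:X_t\le y\}$. Restricted to $t<\zeta$, the sum in (10) has mean tending to zero, because only a tail of the dyadic series remains. By (9), $X_\zeta\to\infty$ and $X_\zeta/(xm^\zeta)\to1$ in probability.

Started from $k\to\infty$ individuals, the Poisson($m$) process is extinct by time $j$ with probability $\exp(-\chi km^j)+o(1)$, uniformly in $j\in\mathbb Z$. The Markov property at $\zeta$ proves (c). ∎

## 4. Near equilibrium: preliminaries

From now on the model is mean-field, $u\le\theta n$, and constants depend only on $\lambda$. We may assume that $n$ is large, since bounded $n$ gives only finitely many chains. Put
$$s=n^{-1/2},\qquad v=\theta(1-\theta),\qquad w_x=\theta-\frac xn,\qquad \hat w_x=w_x+s.$$
We call $w_x$ the *deficit* of $x$, and write $W_t=w_{X_t}$ and $\hat W_t=W_t+s$. Under $\mathbb P_x$ the mean of $W_1$ is $g(w_x)$, where
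$$g(w)=\theta-f(\theta-w)=\rho w+O(w^2).$$

The binomial probabilities $p(x,y)$ make sense for real $x\in(0,n]$. Put $\bar h(x)=\sum_yp(x,y)h(y)$, which equals $h(x)$ at integers $x<u$. For real $x$, define $\mathbb Q_x$ by taking the first step with law $p(x,y)h(y)/\bar h(x)$. Differentiating in $w=w_x$ gives
$$\partial_w\log p(x,y)=\frac{n\,g'(w)\,(w_y-g(w))}{f(x/n)(1-f(x/n))}.\tag{11}$$

Fix $\max(\rho,0)<\rho_1<\rho_2<1$. Choose $\delta<\theta/4$ so small that on $[0,2\delta]$:

- $g(w)\le\rho_1w$;
- $g'\ge\rho/2$ if $\lambda<e$, and $g'<0$ if $\lambda>e$.

For deficits in $[0,2\delta]$ we use three standard binomial estimates.

- *Hoeffding:* $\mathbb P_x(W_1-g(w_x)\ge r)\le e^{-2nr^2}$ for $r\ge0$.
- *Berry–Esseen:* for fixed $\ell$, both events $\pm(W_1-g(w_x))\ge\ell s$ have probability at least $c_\ell>0$.
- *Stirling:* for some $\zeta$ between $y/n$ and $f(x/n)$, and with implied constants independent of $\delta$,
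$$p(x,y)\asymp s\exp\Big(-\frac{n(w_y-g(w_x))^2}{2\zeta(1-\zeta)}\Big).\tag{12}$$

For a constant $\delta'\in(0,\delta)$ chosen later, put $u'=(\theta-\delta')n$ and
$$J=\mathbb Z\cap[(\theta-\delta)n,u),\qquad J'=\mathbb Z\cap[u',u),\qquad\tau=\min\{t:X_t\notin J\}.$$
By (6), condition (D) holds for the barrier $u'$ with $\gamma=e^{\lambda\delta'}$. If $J'$ is empty, Theorem 1 follows from Theorem 3(b). So assume $J'\neq\emptyset$.

**Lemma 7.** For $x\in J$, we have $\mathbb E_x\tau\le C(1+w_x/s)$.

*Proof.* Let $F(y)=(w_y/s+\ell)\mathbf 1_J(y)$. Then
$$\mathbb E_xF(X_1)\le\rho_1w_x/s+1+\ell\,\mathbb P_x(W_1>0).$$
If $(1-\rho_1)w_x\ge2s$, this is at most $F(x)-1$. Otherwise $\mathbb P_x(W_1\le0)\ge c$, and the same bound holds with $\ell=2/c$. Apply optional stopping. ∎

## 5. Proof of Theorem 1 for $\lambda<e$

Here $f$ is increasing on $[0,\theta]$. By induction on $k$, the probability $\mathbb P_x(T\le k,\,T<T_u)$ is nonincreasing in $x$. Hence $h$ is nonincreasing, and so is $\bar h$ on $(0,\theta n]$. Take $\delta'=\rho_2\delta$.

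We will show that the conditioned deficit grows by a factor close to $1/\rho$ per step. The first two lemmas give rough bounds on this factor.

**Lemma 8.** There is $K$ such that $\mathbb Q_x(W_1\ge r)\le Ce^{-cnr^2}$ for all real $x\in(0,u]$ and $r\ge K\hat w_x$. Consequently $\mathbb Q_x[\hat W_1^2]\le C\hat w_x^2$.

*Proof.* We compare a long jump with two shorter ones. Let $\eta\le\delta$ be small and put $K=2/\eta$. Fix $z$ with $w_z\ge r$, and let $I=\{y:\eta w_z\le w_y\le2\eta w_z\}$. This set lies below $x$ and has at least $\sqrt n$ points.

For $y\in I$, the interval $[w_x,w_y]$ has length at least $\eta w_z/2$, and $w_z-g(w)\ge w_z/2$ on it. So (11) and (12) give
$$p(y,z)\ge p(x,z)e^{c\eta nw_z^2},\qquad p(x,I)\ge ce^{-C\eta^2nw_z^2},$$
with $c,C$ independent of $\eta$. Fixing $\eta$ small, we get $p(x,z)\le Ce^{-cnr^2}\sum_{y\in I}p(x,y)p(y,z)$. Hence
$$\mathbb Q_x(X_1=z)\le Ce^{-cnr^2}\,\mathbb Q_x(X_2=z).$$
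Sum over $z$. ∎

**Lemma 9.** (i) If $x$ is real with $0<w_x\le\delta$, and $y\in J$ has $w_y\le\rho_2w_x$, then $h(y)\le Ce^{-cnw_x^2}\bar h(x)$.

(ii) There is $\eta>0$ such that, for $x\in J$,
$$\mathbb Q_x\big(W_1\le\max\{(1+\eta)w_x,\ w_x+2s\}\big)\le Ce^{-cnw_x^2}.$$

*Proof.* (i) Let $I=\{y\in J:w_y\le\rho_2w_x\}$. Suppose $y'\in I$ and $w_z>\rho_2w_x$. Then $w_z-g(w)\ge(\rho_2-\rho_1)w_x$ on $[w_{y'},w_x]$, so (11) gives $p(y',z)\le e^{-cnw_x^2}p(x,z)$. Decomposing at the first exit from $I$ yields
$$h(y)\le(\mathbb E_y\tau)\,e^{-cnw_x^2}\,\bar h(x).$$
Now apply Lemma 7 and decrease $c$.

(ii) By (i), $\mathbb Q_x(W_1\le\rho_2w_x)\le Ce^{-cnw_x^2}$. By (11) and Lemma 8, $\partial_w\log\bar h\le Cn\hat w_x$ on $[w_x,2w_x]$. Together with monotonicity, this gives $h(y)\le h(x)e^{C\eta nw_x\hat w_x}$ whenever $w_y\le(1+\eta)w_x$ and $\eta\le1$. By Hoeffding's inequality,
$$\mathbb Q_x\big(\rho_2w_x<W_1\le(1+\eta)w_x\big)\le\exp\big(-cnw_x^2+C\eta(2nw_x^2+1)\big).$$
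Choose $\eta$ small. This proves (ii) when $\eta w_x\ge2s$. Otherwise (ii) is trivial for large $C$. ∎

Put $U_x=s/\hat w_x\in(0,1]$.

**Lemma 10.** For $x\in J$, we have $\mathbb Q_x\sum_{t<\tau}(\hat W_t+U_{X_t})\le C$.

*Proof.* Let $I=\{y\in J:w_y<\ell s\}$, where $\ell$ is a large constant. For $y\in J\setminus I$, Lemma 9(ii) gives $\mathbb Q_y[U_{X_1}]\le(1-c)U_y$ and $\mathbb Q_y[W_1]\ge(1+c)w_y$. Thus the bounded function $F(y)=U_y-w_y$ satisfies
$$\mathbb Q_y[F(X_1)]-F(y)\le-c(U_y+w_y)+C\mathbf 1_I(y),\qquad y\in J.$$

For $y,z\in I$, monotonicity gives $h(y)\ge\mathbb P_y(W_1\ge\ell s)h(z)\ge c\,h(z)$. So the $\mathbb Q$-expected number of visits to $I$ before $\tau$ is at most $C\max_{y\in I}\mathbb E_y\tau\le C$. Sum the drift inequality up to $\tau$, and use $s\le2U_y$. ∎

The exact growth factor comes from the law of $X_1$ given $X_0$ and $X_2$, which does not involve the values of $h$.

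**Lemma 11.** Let $D=(1+\rho^2)W_1-\rho(W_0+W_2)$. For $x\in J$, we have $\mathbb Q_x|D|\le C(\hat w_x^2+s)$.

*Proof.* Put $\Gamma=W_0^2+W_1^2+W_2^2+s$, and regard $D$ and $\Gamma$ as functions of $(X_1,X_2)=(y,z)$. For $y<u$,
$$\mathbb Q_x(X_1=y,X_2=z)=\mu_z(y)\,h(z)/h(x),\qquad\mu_z(y)=p(x,y)p(y,z).$$
When the three deficits are small, the binomial formula and (11) give
$$\log\frac{p(x,y+1)}{p(x,y)}=\frac{w_y-\rho w_x}v+O(\Gamma),\qquad
\log\frac{p(y+1,z)}{p(y,z)}=-\frac{\rho(w_z-\rho w_y)}v+O(\Gamma).$$
Let $k=\lceil\sqrt n\rceil$. Moving $y$ by at most $k$ changes $w_y$ by at most $2s$. Therefore
$$\log\frac{\mu_z(y\pm k)}{\mu_z(y)}=\pm\frac kv\big(D+O(\Gamma)\big).$$
Choose $C_1$ larger than the last implied constant, and so large that $|D|>C_1\Gamma$ forces all three deficits to be at most $\delta$. For $r\ge0$ we obtain:

- If $D<-C_1\Gamma-rs$, then $\mu_z(y-k)\ge e^r\mu_z(y)$.
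- If $D>C_1\Gamma+rs$ and $w_y>w_x+2s$, then $y+k<u$ and $\mu_z(y+k)\ge e^r\mu_z(y)$.

The maps $(y,z)\mapsto(y\pm k,z)$ are injective, so each of these two events has $\mathbb Q_x$-probability at most $e^{-r}$. On $\{W_1\le w_x+2s\}$ we have $D\le4\hat w_x$. Integrating over $r$ and using Lemma 9(ii),
$$\mathbb Q_x|D|\le C_1\mathbb Q_x[\Gamma]+2s+C\hat w_xe^{-cnw_x^2}.$$
The last term is $O(s)$. Two applications of Lemma 8 give $\mathbb Q_x[\Gamma]\le C\hat w_x^2+s$. ∎

**The time to leave $J$.** Put $R_t=\hat W_{t+1}/\hat W_t$ and $\phi(x)=\mathbb Q_x|R_0-1/\rho|$. By Lemma 8, $\phi$ is bounded. The definition of $D$ rearranges to
$$R_1-\frac1\rho=\frac{\rho}{R_0}\Big(R_0-\frac1\rho\Big)-\frac{D+(1-\rho)^2s}{\rho\hat W_1}.$$
Let $x\in J$. On $\{R_0\ge1\}$ we use this identity and Lemma 11. The complementary event has probability at most $Ce^{-cnw_x^2}\le CU_x$. Hence
$$\mathbb Q_x[\phi(X_1)]\le\rho\,\phi(x)+C(\hat w_x+U_x).$$
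Summing along the path and using Lemma 10 gives $(1-\rho)\,\mathbb Q_x\sum_{t<\tau}\phi(X_t)\le C$.

On $\{R_0\ge1\}$ we have $|\log(\rho R_0)|\le|R_0-1/\rho|$, and always $R_0\ge U_x$. By Lemma 9(ii), $\mathbb Q_x|\log(\rho R_0)|\le\phi(x)+CU_x$. Finally,
$$\sum_{t<\tau}\log(\rho R_t)=\log\frac{\hat W_\tau}{\hat w_x}-\frac\tau\kappa,\qquad \delta\le\hat W_\tau\le2.$$
Combining these facts with Lemma 10,
$$\mathbb Q_x\big|\tau-\kappa\log(1/\hat w_x)\big|\le C,\qquad x\in J.\tag{13}$$

**Conclusion.** Let $\Phi(x)=\mathbb Q_x|T-t_n(x)|$ and $\Phi^*=\max_{x<u}\Phi(x)$, which is finite.

Let $x\in J$. Given $\tau$ and $X_{\tau-1}$, Lemma 5 applies to $X_\tau$, with $\varphi=h\mathbf 1_{J^c}$ and $b_0=1/2$. So $t_n(X_\tau)=\alpha^{-1}\log n+O(1)$ in $L^1$. By (13) and the Markov property,
$$\Phi(x)\le C+\max_{y:\,w_y>\delta}\Phi(y).$$

Now let $w_y>\delta$. Lemma 9(i) at the point $(\theta-\delta)n$, together with monotonicity, gives
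$$\max_{J'}h\le Ce^{-cn}h(y).\tag{14}$$
So a path from $y$ stopped on entering $J'$ has $\mathbb Q_y$-probability at most $Ce^{-cn}$ times its $\mathbb P_y$-probability. Also $\mathbb E_y[T\wedge T_{u'}]\le n/(\gamma-1)$, since the drift is at least $\gamma-1$ until that time. Given that $J'$ is never visited, the law of the chain is $\mathbb Q_y^{u'}$, to which Theorem 3(b) applies. Therefore
$$\Phi(y)\le C+Ce^{-cn}(n+\Phi^*).$$
Thus $\Phi^*\le C+Ce^{-cn}\Phi^*$, and $\Phi^*\le C$ for large $n$. ∎

## 6. Proof of Theorem 1 for $\lambda\ge e$

**Lemma 12.** For a suitable $\delta$ and all sufficiently small $\delta'$, we have $\mathbb Q_x[\tau]\le C$ for $x\in J'$.

*Proof for $\lambda>e$.* Let $x_*=\max J$, $w_*=w_{x_*}$ and $\pi=p(x_*,\cdot)$. By (11), for each $y<u$ the function $p(x,y)$ is increasing in $x\in J$. So $h$ is increasing on $J$, and $p(x,y)\le\pi(y)$ on $J\times J$. Moreover $\pi(J)\le\Pr(\mathrm{Bin}(n,\theta)<\theta n)\le2/3$. Hence, for $t\ge2$,
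$$h(x)\,\mathbb Q_x(\tau>t)\le p(x,J)\,(2/3)^{t-2}\sum_{z\in J}\pi(z)h(z).\tag{15}$$

We need a matching lower bound on $h(x)$. Let $I$ consist of the top $\ell=\lceil1/(w_*+s)\rceil$ points of $J$. For $y\le x_*$ we have $\pi(y-1)/\pi(y)\le y/(\theta n)\le e^{-w_y}$. Thus
$$\pi(y-\ell)\le\pi(y)\exp\Big(-\ell w_*-\frac{\ell(\ell-1)}{2n}\Big)\le e^{-c}\pi(y),$$
and so $\pi(I)\ge c\,\pi(J)$. Both $p(x,y)/\pi(y)$ and $h(y)$ are nondecreasing in $y\in J$. Therefore
$$p(x,I)\ge c\,p(x,J),\qquad\sum_I\pi h\ge c\sum_J\pi h.$$
On $I$, deficits are at most $w_*+s$ and differ by at most $1/(n(w_*+s))$. So (11) gives $p(y,z)\ge c\,\pi(z)$ for $y,z\in I$. It follows that
$$h(x)\ge\sum_{y,z\in I}p(x,y)p(y,z)h(z)\ge c\,p(x,J)\sum_J\pi h.$$
With (15), this gives $\mathbb Q_x(\tau>t)\le C(2/3)^t$. ∎

*Proof for $\lambda=e$.* Now $\theta=1/e$ and $g'(w)=(w/\theta)e^{w/\theta}$. For real $x$ with $w=w_x\in[0,\delta]$, put
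$$k(w)=\sum_{z:\,w_z>\delta}p(x,z)h(z).$$
Let $\bar w$ be the mean of $w_z$ under these weights. By Lemma 5 with $b_0=1/2$, we have $\delta\le\bar w\le\theta-c_0$, where $c_0>0$ does not depend on $\delta$. By (11),
$$(\log k)'(w)=(1+O(\delta))\,\frac{nw}{v}\cdot\frac{\bar w-g(w)}\theta .$$
Put $\beta=(1-c_0/(2\theta))/(2v)$. For small $\delta$, integration gives
$$k(0)e^{c'nw^2}\le k(w)\le k(0)V(w),\qquad V(w)=e^{\beta nw^2},\tag{16}$$
with $c'=c'(\delta)>0$.

Let $p_J$ be the kernel restricted to $J$, and view $k$ and $V$ as functions on $J$. In (12) we have $\zeta\le\theta<1/2$, so $\zeta(1-\zeta)\le v$. Since $\beta<1/(2v)$ and $g(w)=O(w^2)$, completing the square gives
$$p_JV(x)\le Cs\sum_{y\in J}\exp\Big(\beta nw_y^2-\frac{n(w_y-g(w_x))^2}{2v}\Big)\le C_1e^{C_1nw_x^4}.\tag{17}$$
Here $C_1$ is independent of $\delta$. Shrink $\delta$ so that $C_1\delta^2\le\beta/2$. Then $p_JV\le C_1V^{1/2}$.

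Where $V>4C_1^2$, this gives $p_JV\le V/2$. Elsewhere $w_x\le Cs$, so $p(x,J)\le1-c$, and $p_JV\le2C_1^2$. Hence, for a large constant $\ell$ and some constant $\nu<1$, we have $p_J(V+\ell)\le\nu(V+\ell)$ on $J$.

Since $h(x)\ge k(w_x)$, (16) and (17) give, for $t\ge1$,
$$\mathbb Q_x(\tau=t+1)=\frac{p_J^tk(x)}{h(x)}\le e^{-c'nw_x^2}\,\nu^{t-1}\big(C_1e^{C_1nw_x^4}+\ell\big).$$
If $C_1\delta'^2\le c'$, this is at most $C\nu^t$ on $J'$. ∎

**Conclusion.** By Lemma 7 and Hoeffding's inequality, for $x\in J$,
$$h(x)\le\mathbb P_x(W_\tau>\delta)\le e^{-c_1n}.$$
By (11), $h(y)/h(x)\le e^{C\delta'n}$ for $x,y\in J'$. Neither $c_1$ nor this $C$ depends on $\delta'$. Fix $\delta'$ so small that $C\delta'<c_1/2$ and Lemma 12 applies. Then, from any $x\in J'$, the $\mathbb Q_x$-probability of returning to $J'$ after $\tau$ is at most $1/2$.

Let $N$ be the total number of visits to $J'$. By Lemma 12 and the strong Markov property, $\mathbb Q_x[N]\le C$ on $J'$. So for every $1\le x<u$, using (2),
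$$\mathbb Q_x[N]\le C\,\mathbb Q_x(N>0)\le C\min(1,e^{2\lambda x-c_1n})\le Cx/n.\tag{18}$$

Take $a,b$ as in (3) for the barrier $u'$, and put $C_2=b+\log(1/a)$. Multiplying (3) by $\exp(-C_2n\,\#\{j<t:X_j\in J'\})$ gives a supermartingale up to $T\wedge T_u$. Hence $\mathbb Q_x[e^{bS-C_2nN}]\le e^{2\lambda x}$. Jensen's inequality and (18) give $\mathbb Q_x[S]\le Cx$, so Lemma 6 applies. If $L'$ is the time of the last visit to $J'$, then
$$\mathbb Q_x[L';N>0]\le\sum_tt\,\mathbb Q_x[X_t]/u'\le C.$$

Given $L'$ and $X_{L'}$, the next state has law proportional to $p(X_{L'},y)h_{u'}(y)$, and the chain then follows $\mathbb Q^{u'}$. By Lemma 5 with $b_0=\theta/2$ and Theorem 3(b), $T-L'=\alpha^{-1}\log n+O(1)$ in conditional $L^1$. Replacing $\log n$ by $\log(1+x)$ on $\{N>0\}$ costs at most
$$C\,\frac xn\,\Big|\log\frac n{1+x}\Big|\le C,$$
by (18). Given $N=0$, the law of the chain is $\mathbb Q_x^{u'}$, and Theorem 3(b) applies directly. This completes the proof of Theorem 1. ∎

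## 7. Proof of Theorem 2

Take $u=\theta n$. Given $L$ and $X_L$, the state $X_{L+1}$ has law proportional to $p(X_L,y)h(y)$, and the chain then follows $\mathbb Q$. By Lemma 5, $\log(1+X_{L+1})=\log n+O(1)$ in $L^1$. For $\lambda\ge e$, Theorem 1 finishes the proof.

Let $\lambda<e$. By Theorem 1, it remains to bound the conditional mean of $\log(\hat W_{L+1}/s)$, a quantity lying in $[0,\log n]$.

If $f(X_L/n)\ge\theta$, comparison of likelihood ratios shows that $X_{L+1}$ stochastically dominates $X_1$ under $\mathbb Q_{\theta n}$. By Lemma 8, the conditional mean of $\hat W_{L+1}$ is then at most $Cs$, which suffices.

By Section 2 and (14), $h(x)\le h_{u'}(x)+\max_{J'}h\le a+o(1)$. So the conditioning event has probability bounded below. It is therefore enough to show that the event $f(X_L/n)<\theta$ has exponentially small probability.

Fix an integer $x'=zn\ge\theta n$ with $f(z)<\theta$. Then $z>1/\lambda$. Let $z'<\theta$ satisfy $f(z')=f(z)$, and put $y=\lfloor z'n\rfloor$. We have $z'\ge f(1)/\lambda$ and $z-z'\ge1/\lambda-\theta>0$.

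The equation $f(z')=f(z)$ says that the average of $1/t$ over $[z',z]$ equals $\lambda$. By Stirling's formula and Jensen's inequality,
$$\log\frac{\binom n{x'}}{\binom ny}=n\int_{z'}^z\log\Big(\frac1t-1\Big)dt+O(\log n)\le n(z-z')\log(\lambda-1)+O(\log n).$$
The odds $f/(1-f)$ never exceed $1/(e-1)$. So for every state $j\ge1$,
$$\frac{p(j,x')}{p(j,y)}\le n^C\Big(\frac{\lambda-1}{e-1}\Big)^{n(z-z')}\le e^{-cn}.$$
Also $\bar h(x')=\bar h(z'n)\le h(y)$. Therefore
$$\mathbb P_x(X_L=x')=\sum_{t\ge1}\mathbb P_x(X_t=x')\,\bar h(x')\le e^{-cn}\sum_{t\ge1}\mathbb P_x(X_t=y)\,h(y).$$
The last sum is at most the expected number of visits to $y$ that are not followed by a visit to $[\theta n,n]$. These visits all lie in the final stretch of the path below $\theta n$. By Theorem 1, that stretch has expected length at most $\max_{j<u}\mathbb Q_j[T]\le C\log n$. Summing over $x'$ completes the proof. ∎

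## References

1. I. Perl, A. Sen, A. Yadin, *Extinction window of mean field branching annihilating random walk*, Ann. Appl. Probab. 25 (2015), 3139–3161.
2. M. Birkner, A. Callegaro, J. Černý, N. Gantert, P. Oswald, *Survival and complete convergence for a branching annihilating random walk*, Ann. Appl. Probab. 34 (2024); arXiv:2304.09127.
3. M. Birkner, A. Callegaro, J. Černý, *Linear spreading speed in non-monotone population models*, arXiv:2607.08914.
4. K. Hamza, P. Jagers, F. C. Klebaner, *On the establishment, persistence, and inevitable extinction of populations*, arXiv:1410.2973.
5. E. Foxall, *Extinction time of the logistic process*, arXiv:1805.08339.
6. K. B. Athreya, P. E. Ney, *Branching Processes*, Springer, 1972.
7. A. Lubotzky, R. Phillips, P. Sarnak, *Ramanujan graphs*, Combinatorica 8 (1988), 261–277.
8. S. Hoory, N. Linial, A. Wigderson, *Expander graphs and their applications*, Bull. Amer. Math. Soc. 43 (2006), 439–561.
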